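\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\lp}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\ep}{\epsilon}
\newcommand{\case}[2]{\smallskip\noindent\textbf{Case #1:} (\emph{#2})}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} (\emph{#2})}

\begin{document}

\title[An Averaged Null Condition]
{Global Existence for 3D Quasilinear Wave Equations with Periodic Coefficient Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quasilinear wave systems in three space dimensions whose quadratic terms have spatially periodic coefficients. Small compactly supported data are shown to give global solutions which decay at the free rate and scatter, provided only that the \emph{mean values} of the coefficients satisfy the null condition. This averaged null condition is also necessary for the estimates we obtain. In particular, small solutions of $\Box u=\cos(x_1)u_tu_{tt}$ never form shocks. The proof uses a variable coefficient correction of the energy, together with integration by parts along the intersections of forward and backward light cones.
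\end{abstract}

\maketitle
\tableofcontents

%-------------------------------------------------------------------------
\section{Introduction}

This paper concerns the long time behavior of waves in three dimensions when the strength of the nonlinearity oscillates in space. We consider small compactly supported solutions $u:[0,\infty)\times\R^3\to\R^m$ of the system:
\begin{equation}
 \Box u \ = \ \cN \ := \ G^{\alpha\beta}(x,\partial u)\partial_\alpha\partial_\beta u+F(x,\partial u)\ ,
 \qquad \Box \ = \ \partial_t^2-\Delta \ . \label{NW}
\end{equation}
Here $G^{\alpha\beta}=G^{\beta\alpha}$ are symmetric matrices. The functions $G(x,p)$ and $F(x,p)$ are smooth with all derivatives bounded on $\R^3\times\{|p|\leqslant1\}$, and $G=O(|p|)$, $F=O(|p|^2)$. We write the quadratic part of $\cN$ as:
\begin{equation*}
 \cN_2^I(u) \ = \ g^{I\alpha\beta\gamma}_{JK}(x)\,\partial_\alpha\partial_\beta u^J\partial_\gamma u^K
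 +f^{I\alpha\beta}_{JK}(x)\,\partial_\alpha u^J\partial_\beta u^K\ ,
 \qquad f^{I\alpha\beta}_{JK}=f^{I\beta\alpha}_{KJ}\ ,
\end{equation*}
and assume throughout that each of its coefficients has an expansion over countably many $k\in\R^3\setminus\{0\}$:
\begin{equation}
 a(x) \ = \ \bar a+\sum_{k}a_ke^{ik\cdot x}\ ,\qquad \sum_k\big(|k|+|k|^{-2}\big)|a_k| \ < \ \infty\ . \label{coeff}
\end{equation}
This covers all smooth periodic functions, trigonometric polynomials with arbitrary frequencies, and smooth quasi-periodic functions with Diophantine frequencies.

The two basic examples with constant coefficients are those of John \cite{J}:
\begin{equation*}
 \Box u \ = \ u_t^2\ ,\qquad\qquad \Box u \ = \ u_tu_{tt}\ .
\end{equation*}
Both have solutions with arbitrarily small data which break down in finite time (see \cite{HKSW} for a survey). By contrast, Klainerman \cite{K} and Christodoulou \cite{C} proved that small solutions are global when the coefficients are constant and satisfy the null condition. The problem we address is to determine which \emph{periodic} nonlinearities have global, asymptotically free small solutions. The simplest test cases are the modulated equations:
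\begin{equation}
 \Box u \ = \ \cos(x_1)\,u_t^2\ ,\qquad\qquad \Box u \ = \ \cos(x_1)\,u_tu_{tt}\ , \label{examples}
\end{equation}
which violate the null condition at almost every point. The answer turns out to depend only on the means $\bar a$. We say that \eqref{NW} satisfies the \emph{averaged null condition} if for all $I,J,K$:
\begin{equation}
 \bar g^{I\alpha\beta\gamma}_{JK}\xi_\alpha\xi_\beta\xi_\gamma \ = \ \bar f^{I\alpha\beta}_{JK}\xi_\alpha\xi_\beta \ = \ 0
 \qquad\hbox{whenever}\quad \xi_0^2=\xi_1^2+\xi_2^2+\xi_3^2\ . \label{ANC}
\end{equation}
No restriction is placed on the size or the algebraic form of the oscillating parts.

\begin{thm}\label{main_thm}
There is an absolute integer $M$ with the following property. Assume \eqref{ANC} and fix $L>0$. Let $u_0,u_1$ be smooth and supported in $|x|\leqslant L$, and suppose that $\ep=\lp{u_0}{H^{M+1}}+\lp{u_1}{H^M}$ is sufficiently small. Then \eqref{NW} has a global smooth solution with $u(0)=u_0$ and $u_t(0)=u_1$, and there is a free wave $u^+$ such that for all $t\geqslant0$:
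\begin{equation}
 |u|+|\partial u|+|\partial^2u| \ \lesssim \ \frac{\ep}{1+t}\ ,\qquad\qquad
 \lp{\partial(u-u^+)(t)}{H^1} \ \lesssim \ \frac{\ep^2}{(1+t)^{2/5}}\ . \label{main_est}
\end{equation}
The smallness threshold and the implicit constants depend only on $L$ and the equation.
\end{thm}

\begin{thm}\label{converse_thm}
Conversely, if the conclusion of Theorem \ref{main_thm} holds for some $L$ and $M$, then \eqref{NW} satisfies the averaged null condition.
\end{thm}

In particular both equations in \eqref{examples} have global small solutions. We do not claim that solutions blow up when \eqref{ANC} fails. For systems this would be false even with constant coefficients, as is shown by examples satisfying the weak null condition of Lindblad-Rodnianski \cite{L-R}.

The closest earlier result is due to Anderson-Zbarsky \cite{A-Z}. They prove global existence when the coefficients are arbitrary functions of $(t,x)$ with bounded derivatives, provided the null condition holds \emph{at every point}. Their coefficients are more general than ours, but their hypothesis excludes \eqref{examples}. Within the class \eqref{coeff}, Theorem \ref{main_thm} replaces the pointwise condition by a condition on the mean alone. Other extensions of \cite{K} and \cite{C}, such as Wang-Yu \cite{W-Y} and Yang \cite{Y}, allow inhomogeneities which fade at spatial infinity. The almost global existence theorem of John-Klainerman \cite{J-K} uses commutation with rotations and so does not apply to \eqref{examples} either. Whether a periodic structure can prevent shocks has been studied numerically and by asymptotic expansions in one dimension by Ketcheson-LeVeque \cite{K-L} and Simpson-Weinstein \cite{S-W}. In those works the linear part is periodic and creates dispersion. Here the linear part is $\Box$, and the effect comes entirely from the nonlinear coefficients.

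Two difficulties arise. First, a Lorentz or scaling vector field which falls on a periodic coefficient costs a factor of $t$. This reflects a real resonance between the spatial frequencies of the coefficients and the time frequencies of the solution, which keeps sending waves into the interior of the light cone. Second, without a pointwise null structure the top order energy estimate requires the decay rate $t^{-1}$ with no loss at all.

As in Anderson \cite{An} and \cite{A-Z}, we commute the nonlinear equation only with translations, obtain decay from energy bounds on backward light cones, and recover lost derivatives by interpolation. We also use Alinhac's ghost weight \cite{Al}. To exploit the oscillation we sort the solution according to the time at which it was emitted, and add to the energy of each piece a variable coefficient correction, in the spirit of Shatah's normal forms \cite{Sh}. We then show that each piece is slowly varying along either the forward or the backward cone. This allows us to integrate by parts in Kirchhoff's formula. Theorem \ref{converse_thm} is proved by a pairing argument of the kind used by Glassey \cite{G}.

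Section \ref{Eq_sect} decomposes the solution and the nonlinearity and outlines the argument. Section \ref{Norm_sect} introduces the norms. In Section \ref{Main_sect} we state an energy estimate and a pointwise estimate, and deduce Theorem \ref{main_thm} from them. The first is proved in Section \ref{Energy_sect}, and the second in Sections \ref{Cone_sect} and \ref{Point_sect}. Section \ref{Conv_sect} contains the proof of Theorem \ref{converse_thm}.

\subsection{Basic Notation}
We write $\partial=(\partial_t,\nabla)$ and sum over repeated indices. The constants implicit in $\lesssim$ and $\approx$ depend only on the equation and on $L$, unless stated otherwise. The letters $S,T,R$ denote powers of two, and $A\lessapprox B$ means $A\lesssim(\log T)^CB$ for an absolute constant $C$. We fix:
\begin{equation*}
 \delta \ = \ 10^{-4}\ ,\qquad M \ = \ 10^6\ ,
\end{equation*}
with no attempt to optimize either value.

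%-------------------------------------------------------------------------
\section{Equations and Decompositions}\label{Eq_sect}

The rescaling $u\mapsto L^{-1}u(Lt,Lx)$ preserves our hypotheses. After a translation in time we may therefore assume that the data are given at $t=2$ and are supported in $|x|\leqslant1$.

We use the standard local theory (see \cite[Chapter 6]{H}, whose proofs apply to symmetric systems). For small $\ep$ a smooth solution exists on $[2,4]$ and satisfies $\lp{\partial u(t)}{H^M}\lesssim\ep$ there. It can be continued as long as $\partial u$ stays small and $\partial^2u$ stays bounded, and it is supported in $|x|\leqslant t-1$. From now on $u$ is such a solution on $[2,t_*]$, with $t_*\geqslant4$.

Inside the light cone we set:
\begin{equation*}
 q \ = \ t-|x|\ ,\qquad z \ = \ \frac xt\ ,\qquad \bn \ = \ \nabla+z\,\partial_t\ ,\qquad
 |Dv| \ = \ |\bn v|+\frac qt\,|\partial v|\ .
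\end{equation*}
Thus $t\bn$ is the vector of Lorentz boosts.

Choose $\chi\in C_0^\infty((\frac12,2))$ such that the functions $\chi_T(t)=\chi(t/T)$, $T\in2^{\mathbb Z}$, sum to one for $t>0$. We decompose:
\begin{equation*}
 u \ = \ \sum_{T\geqslant2}u_T\ ,\qquad \Box u_T \ = \ \chi_T\cN\ ,
\end{equation*}
where $u_2$ carries the initial data and the other pieces have zero data. For $T\geqslant4$ Kirchhoff's formula reads:
\begin{equation}
 \partial^\gamma u_T(t_0,x_0) \ = \ \frac1{4\pi}\int_{\R^3}\partial^\gamma(\chi_T\cN)\big(t_0-|x-x_0|,x\big)\frac{dx}{|x-x_0|}\ . \label{kirch}
\end{equation}
The source of $u_T$ is supported where $|x|\leqslant t\leqslant2T$. By the strong Huygens principle, for all $T\geqslant2$:
\begin{equation}
 \operatorname{supp}u_T \ \subseteq \ \{\,t\geqslant T/2\ ,\ \ 0\leqslant q\leqslant4T\,\}\ . \label{huygens}
\end{equation}

\subsection{Heuristic overview of the proof}
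To first order $u$ is a spherical shell of unit width and amplitude $t^{-1}$. In the direction $\omega$, the source $e^{ik\cdot x}(\partial u)^2$ has time frequency $\tau$ and spatial frequency $\tau\omega+k$. This pair is null when $2\tau\,\omega\cdot k=-|k|^2$, so the interaction is resonant. However, the wave it produces travels in the mirror image of the direction $\omega$ and leaves the shell. The resonance therefore does not accumulate along rays, as it does in John's examples. One expects $u_T$ to have energy norm about $T^{-1/2}$, and its boosts to have energy norm about $T^{1/2}$.

To prove the energy bound we write the oscillating part of a coefficient as $\operatorname{div}B(x)$. Up to a divergence, the product of $(\operatorname{div}B)P$ with the energy multiplier $v_t$ is a null form in $P$ and $v$, whatever $P$ may be.

For the pointwise bound we need to gain a small power of $T$ in \eqref{kirch}. Consider a piece $u_S$ on the backward cone of $(t_0,x_0)$. If it was emitted early it is nearly radial, so $\bn u_S$ is small. If it was emitted late it has little energy, so its derivatives tangent to the backward cone are small. Derivatives in directions common to both cones are thus small for every $S$, and we integrate $e^{ik\cdot x}$ by parts in such a direction. Where the two cones are nearly tangent, or $q$ is large, we instead integrate by parts twice using the Laplacian.

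\subsection{A preliminary algebraic lemma}
Let $\cQ$ denote any of the classical null forms:
\begin{equation*}
 \cQ_0(v,w) \ = \ v_tw_t-\nabla v\cdot\nabla w\ ,\qquad
 \cQ_{\alpha\beta}(v,w) \ = \ \partial_\alpha v\,\partial_\beta w-\partial_\beta v\,\partial_\alpha w\ .
\end{equation*}
For $\nu\in\R^3$ with $|\nu|\leqslant1$, substituting $\nabla=(\nabla+\nu\partial_t)-\nu\partial_t$ gives:
\begin{equation}
 \cQ(v,w) \ = \ c\,(1-|\nu|^2)v_tw_t+A(\nu)\cdot(\nabla v+\nu v_t)\,w_t+O\big(|\partial v||\nabla w+\nu w_t|\big)\ , \label{null_exp}
\end{equation}
where $c\in\{0,1\}$ and $A$ is an affine function. The choice $\nu=z$ shows that inside the light cone:
\begin{equation}
 |\cQ(v,w)| \ \lesssim \ |Dv||\partial w|+|\partial v||Dw|\ . \label{null_fwd}
\end{equation}
We denote by $U$ the array of all $\partial^\beta u$ with $|\beta|\leqslant4$.

\begin{lem}[Structure of the source]\label{source_lem}
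Assume \eqref{ANC} and let $|\gamma|\leqslant1$. Each component of $\partial^\gamma(\chi_T\cN)$ is a finite linear combination of terms of the three types:
\begin{equation*}
 \mathrm{(I)}\ \ \tilde\chi\,\cQ(v,w)\ ,\qquad\quad
 \mathrm{(II)}\ \ \tilde\chi\,a(x)\,\partial_\alpha v\,\partial_{\alpha'}w\ ,\qquad\quad
 \mathrm{(III)}\ \ \tilde\chi\,O(|\partial U|^3)\ .
\end{equation*}
Here $\tilde\chi$ is $\chi_T$ or $\chi_T'$, and $v,w$ are components of derivatives of $u$ of order at most two. The function $a=\sum_{k\neq0}a_ke^{ik\cdot x}$ is real and smooth, with $\sum(1+|k|^{-2})|a_k|<\infty$.
\end{lem}

\begin{proof}
By Taylor's theorem $\cN-\cN_2$ contributes terms of type (III). By \eqref{coeff} the oscillating parts of the coefficients contribute terms of type (II). It remains to treat the means, for fixed $I,J,K$.

A polynomial which vanishes on the null cone is divisible by $\langle\xi,\xi\rangle$, where $\langle\cdot,\cdot\rangle$ is the Minkowski form. Hence the symmetric part of $\bar f^{\alpha\beta}$ is a multiple of this form, and $\bar f^{\alpha\beta}\partial_\alpha v\,\partial_\beta w$ is a combination of classical null forms.

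Likewise $\bar g^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma=\langle\xi,\xi\rangle l(\xi)$ with $l$ linear. Define quadratic polynomials $P^\gamma$ by:
\begin{equation*}
 \bar g^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\eta_\gamma-\langle\xi,\eta\rangle l(\xi) \ = \ P^\gamma(\xi)\eta_\gamma\ .
\end{equation*}
Then $P^\gamma\xi_\gamma\equiv0$. Differentiating this relation and using Euler's identity we find:
\begin{equation*}
 3P^\gamma\eta_\gamma \ = \ \frac{\partial P^\gamma}{\partial\xi_\alpha}\,(\xi_\alpha\eta_\gamma-\xi_\gamma\eta_\alpha)\ .
\end{equation*}
So $\bar g^{\alpha\beta\gamma}\partial_\alpha\partial_\beta v\,\partial_\gamma w$ is a combination of the forms $\cQ(\partial_\mu v,w)$. The Leibniz rule completes the proof.
\end{proof}

%-------------------------------------------------------------------------
\section{Norms}\label{Norm_sect}

All norms are taken over the time interval $[2,t_*]$. We set $\Omega_T=\{T/4\leqslant t\leqslant2T,\ |x|\leqslant t\}$.

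\begin{defn}[Function spaces]
A \emph{cone function} is a function $\varphi=t\pm|x-y|-\tau$, where $(\tau,y)\in\R^{1+3}$. The derivatives tangent to its level sets are $\nabla^\varphi v=\nabla v-v_t\nabla\varphi$. Define:
\begin{equation*}
 \lp{v}{X} \ = \ \sup_t\lp{\partial v(t)}{L^2}+\sup_\varphi\lp{\nabla^\varphi v}{L^2_{t,x}(|\varphi|\leqslant1)}\ ,
 \qquad\quad \lp{v}{Y} \ = \ \sup_{t,x}\ t\,|v(t,x)|\ .
\end{equation*}
\end{defn}

\begin{lem}[Properties of $X$ and $Y$]\label{norm_lem}
Let $v$ be smooth and compactly supported in $[2,t_*]\times\R^3$. For $d\geqslant1$, $0\leqslant j<\ell$, and $Z\in\{X,Y\}$ one has:
\begin{align}
 \lp{v}{X} \ &\lesssim \ \lp{\partial v(2)}{L^2}+\lp{\Box v}{L^1_tL^2_x}\ , \label{duhamel}\\
 \lp{Dv}{L^2(\Omega_T\cap\{q\leqslant d\})} \ &\lesssim \ d^\frac12\lp{v}{X}\ , \label{shell}\\
 \lp{\nabla^jv}{Z} \ &\lesssim_\ell \ \lp{v}{Z}^{1-j/\ell}\lp{\nabla^\ell v}{Z}^{j/\ell}\ . \label{interp}
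\end{align}
If $v=\partial^\beta u_S$, then in addition:
\begin{equation}
 \lp{Dv(t)}{L^2} \ \lesssim \ \frac St\,\lp{v}{X}\ . \label{boost}
\end{equation}
\end{lem}

\begin{proof}
Fix a smooth non-increasing $\psi:\R\to[1,2]$ such that $\psi'$ is supported in $[-2,2]$ and is negative on $[-1,1]$. For any cone function, with $\psi=\psi(\varphi)$, we have the ghost weight identity:
\begin{equation}
 \partial_t\big(\tfrac12\psi|\partial v|^2\big)-\operatorname{div}(\psi v_t\nabla v)+\tfrac12|\psi'||\nabla^\varphi v|^2
 \ = \ \psi v_t\Box v\ . \label{ghost}
\end{equation}
Integrating it gives \eqref{duhamel}.

For \eqref{shell}, cover $\{0\leqslant q\leqslant d\}$ by $O(d)$ slabs $|\varphi|\leqslant1$ with $\varphi=q-\tau$. For these cone functions $|Dv|\lesssim|\nabla^\varphi v|+\frac qt|\partial v|$. The last term contributes $T^{1/2}\min(1,d/T)\lp{v}{X}\leqslant d^{1/2}\lp{v}{X}$.

Both norms are invariant under spatial translations, so convolution in $x$ with an $L^1$ kernel is bounded on them. Splitting $v$ smoothly at spatial frequency $\Lambda$ therefore gives $\lp{\nabla^jv}{Z}\lesssim\Lambda^j\lp{v}{Z}+\Lambda^{j-\ell}\lp{\nabla^\ell v}{Z}$. Optimizing in $\Lambda$ proves \eqref{interp}.

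In \eqref{boost}, the term $\frac qt|\partial v|$ is controlled by \eqref{huygens}, and the bound for $\bn v$ is trivial when $t\leqslant2S$. For $t\geqslant2S$ both $v$ and $w=t\partial_iv+x_iv_t$ are free waves, and:
\begin{equation*}
 w_t \ = \ \partial_i(tv_t)+\operatorname{div}(x_i\nabla v)\ .
\end{equation*}
At time $2S$ we thus have $\lp{w}{L^2}+\lp{w_t}{\dot H^{-1}}\lesssim S\lp{v}{X}$. The free flow preserves the $L^2\times\dot H^{-1}$ norm, and $w=t\bn_iv$.
\end{proof}

%-------------------------------------------------------------------------
\section{Main Estimates}\label{Main_sect}

We assume \eqref{ANC} from here through Section \ref{Point_sect}. The quantity to be controlled is:
\begin{equation*}
 \cE \ = \ \sup_{2\leqslant t\leqslant t_*}t^{-1}\lp{\partial u(t)}{H^M}
 +\sup_{T\geqslant2}\ \sum_{|\gamma|\leqslant1}\Big(T^{\frac12-\delta}\lp{\partial^\gamma u_T}{X}+T^{4\delta}\lp{\partial^\gamma u_T}{Y}\Big)\ .
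\end{equation*}
In the following statements $\ep$ and $\cE$ are assumed smaller than a constant which depends only on the equation. No constant depends on $t_*$.

\begin{prop}[Energy of the Pieces]\label{X_prop}
For $T\geqslant4$ and $|\gamma|\leqslant1$ one has $\lp{\partial^\gamma u_T}{X}\lesssim\cE^2T^{-\frac12+\delta}$.
\end{prop}

\begin{prop}[Decay of the Pieces]\label{Y_prop}
For $T\geqslant4$ and $|\gamma|\leqslant1$ one has $\lp{\partial^\gamma u_T}{Y}\lesssim\cE^2T^{-4\delta}$.
\end{prop}

The proofs of both propositions lose derivatives, which the next lemma restores.

\begin{lem}[Higher derivatives]\label{high_lem}
For $|\beta|\leqslant10$ and $S\geqslant2$ one has:
\begin{align}
 \lp{\partial^\beta u_S}{X} \ &\lesssim \ \cE S^{-\frac12+2\delta}\ ,
 &\lp{\partial^\beta u_S}{Y} \ &\lesssim \ \cE S^{-3\delta}\ , \label{pieces}\\
 \lp{\partial^\beta\cN(t)}{L^2} \ &\lesssim \ \cE^2t^{-1}\ ,
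 &\lp{\partial^\beta\cN(t)}{L^\infty} \ &\lesssim \ \cE^2t^{-2}\ . \label{N_bnd}
\end{align}
In particular $|U|+|\partial U|\lesssim\cE/t$ and $\lp{\partial U(t)}{L^2}\lesssim\cE$.
\end{lem}

\begin{proof}
Summing over the pieces gives $|\partial u|\lesssim\cE$, so we may solve \eqref{NW} for $\partial_t^2u$. By induction, $\partial^\gamma\cN$ is then a sum of terms:
\begin{equation}
 \Phi(x,\partial u)\,\nabla^{j_1}\partial u\cdots\nabla^{j_l}\partial u\ ,\qquad l\geqslant2\ ,\quad j_1+\cdots+j_l\leqslant|\gamma|+1\ , \label{monomials}
\end{equation}
with $\Phi$ bounded. The Gagliardo-Nirenberg inequality gives $\lp{\partial^\gamma\cN(t)}{H^{M-2}}\lesssim\cE t$ for $|\gamma|\leqslant1$.

Put $\ell=M-4$. From \eqref{duhamel}, Sobolev embedding, and Kirchhoff's formula (including the data term when $S=2$), we get the crude bounds:
\begin{equation*}
 \lp{\nabla^\ell\partial^\gamma u_S}{X} \ \lesssim \ \cE S^2\ ,\qquad
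 \lp{\nabla^\ell\partial^\gamma u_S}{Y} \ \lesssim \ \cE S^4\ ,\qquad |\gamma|\leqslant1\ .
\end{equation*}
Since $5\cdot16/\ell\leqslant\delta$, estimate \eqref{interp} shows that the bounds \eqref{pieces} hold for $\nabla^j\partial^\gamma u_S$ with $j\leqslant16$ and $|\gamma|\leqslant1$. Summing these over $S$ and using \eqref{monomials} proves \eqref{N_bnd}.

Finally, we remove the remaining time derivatives with $\partial_t^2u_S=\Delta u_S+\chi_S\cN$. This produces terms $\partial^{\beta'}(\chi_S\cN)$ with $|\beta'|\leqslant8$. They are supported where $t\approx S$, so by \eqref{N_bnd} their $X$ norms are $O(\cE^2S^{-1/2})$ and their $Y$ norms are $O(\cE^2S^{-1})$.
\end{proof}

\begin{proof}[Proof that Propositions \ref{X_prop} and \ref{Y_prop} imply Theorem \ref{main_thm}]\

\step{1}{The top order energy}
All $x$ derivatives of $G(x,p)$ are $O(|p|)$, and those of $F(x,p)$ are $O(|p|^2)$. Hence the usual energy estimate for symmetric quasilinear systems, together with the Moser inequalities, gives:
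\begin{equation*}
 \lp{\partial u(t)}{H^M} \ \lesssim \ \ep\exp\Big(C\int_2^t\lp{(\partial u,\partial^2u)(s)}{L^\infty}\,ds\Big)\ .
\end{equation*}
By Lemma \ref{high_lem} the right side is $O(\ep t^{C\cE})$, which is $O(\ep t)$ for small $\cE$.

\step{2}{Continuation}
By the local theory, \eqref{duhamel}, and Kirchhoff's formula, the contribution of $u_2$ to $\cE$ is $O(\ep)$. Combining this with Step 1 and the two propositions, we have whenever $\cE$ is small:
\begin{equation*}
 \cE \ \lesssim \ \ep+\cE^2\ .
\end{equation*}
The quantity $\cE$ is continuous in $t_*$, and it is $O(\ep)$ when $t_*=4$. For small $\ep$ it therefore remains $O(\ep)$. Lemma \ref{high_lem} now gives the first bound in \eqref{main_est}, and the solution is global.

\step{3}{Scattering}
Let $u_T^+$ be the free wave which equals $u_T$ for $t\geqslant2T$, and let $u^+=\sum_Tu_T^+$. For all $t\geqslant 2$ we have:
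\begin{equation*}
 \lp{\partial(u_T-u_T^+)(t)}{H^1} \ \lesssim \ \ep^2T^{-\frac12+\delta}\ .
\end{equation*}
For $T\geqslant4$ this follows from Proposition \ref{X_prop}, which also gives convergence of the series for $u^+$. For $T=2$ it follows from \eqref{N_bnd} and the energy inequality. The left side vanishes unless $T>t/2$, so summation yields the second bound in \eqref{main_est}.
\end{proof}

%-------------------------------------------------------------------------
\section{The Energy Correction}\label{Energy_sect}

The following linear estimate shows that a coefficient of mean zero acts as a null structure.

\begin{lem}[Oscillating sources]\label{osc_lem}
Let $a$ be as in Lemma \ref{source_lem}, and let $P$ be smooth and supported in $\Omega_T\cap\{q\leqslant d\}$, where $d\geqslant1$. If $\Box v=a(x)P$ and $v$ has zero data, then:
\begin{equation*}
 \lp{v}{X} \ \lesssim \ T^\frac12\lp{\bn P}{L^2_{t,x}}+(dT)^\frac12\lp{(P,\partial P)}{L^\infty_tL^2_x}\ .
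\end{equation*}
\end{lem}

\begin{proof}
We have $a=\operatorname{div}B$, where $B=\operatorname{Re}\sum_k(i|k|^2)^{-1}k\,a_ke^{ik\cdot x}$ is bounded and $C^1$. Because $B$ does not depend on $t$, the right side of \eqref{ghost} equals:
\begin{equation*}
 \psi v_tP\operatorname{div}B \ = \ \operatorname{div}(\psi Pv_tB)-\partial_t(\psi P\,B\cdot\nabla v)-B_i\cQ_{i0}(\psi P,v)\ .
\end{equation*}
The second term on the right is the correction to the energy. In the form $\cQ_{i0}$ we may replace $\nabla$ by either $\bn$ or $\nabla^\varphi$. Since $\nabla^\varphi\psi=0$, this gives:
\begin{equation*}
 |\cQ_{i0}(\psi P,v)| \ \lesssim \ |\bn P||\partial v|+|\partial P||\bn v|+|P||\psi'||\nabla^\varphi v|\ .
\end{equation*}
Integrate \eqref{ghost}, apply \eqref{shell} to $\bn v$, and take the supremum over $\varphi$ and the final time. The result is:
\begin{equation*}
 \lp{v}{X}^2 \ \lesssim \ \lp{v}{X}\Big(\lp{P}{L^\infty_tL^2_x}+\lp{\bn P}{L^1_tL^2_x}+d^\frac12\lp{\partial P}{L^2_{t,x}}+\lp{P}{L^2_{t,x}}\Big)\ .
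\end{equation*}
H\"older's inequality in time finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{X_prop}]
We estimate separately the wave generated by each term in Lemma \ref{source_lem}. Terms of type (III) have $L^1_tL^2_x$ norm $O(\cE^3/T)$, and \eqref{duhamel} applies.

In the other terms we expand both factors into pieces. By \eqref{huygens} only pieces with index at most $4T$ occur, so there are $O(\log^2T)$ pairs. It suffices to show that each pair contributes $O(\cE^2T^{-1/2})$.

Let $S\leqslant S'$ be the two indices. The product is supported in $q\leqslant4S$. Let $v$ and $w$ be derivatives of $u_S$ and $u_{S'}$ of order at most five. By \eqref{shell} and \eqref{pieces}:
\begin{align}
 \big\Vert\,|Dv||w|+|v||Dw|\,\big\Vert_{L^2(\Omega_T)}
 \ &\lesssim \ \frac{\cE^2S^\frac12}{T}\Big(S^{-\frac12+2\delta}(S')^{-3\delta}+(S')^{-\frac12+2\delta}S^{-3\delta}\Big)
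 \ \lesssim \ \frac{\cE^2}T\ , \label{pair1}\\
 S^\frac12\big\Vert\,|\partial v||w|\,\big\Vert_{L^\infty_tL^2_x(\Omega_T)}
 \ &\lesssim \ \frac{\cE^2}{T}S^{2\delta}(S')^{-3\delta} \ \lesssim \ \frac{\cE^2}T\ . \label{pair2}
\end{align}
For a term of type (I), estimates \eqref{null_fwd} and \eqref{pair1} bound the $L^1_tL^2_x$ norm by $\cE^2T^{-1/2}$. For a term of type (II) we apply Lemma \ref{osc_lem} with $d=4S$, taking for $P$ the product of $\tilde\chi$ and the two pieces. The terms in which $\bn$ falls on one of the pieces are controlled by \eqref{pair1}. All other terms, including the one containing $\bn\tilde\chi=O(T^{-1})$, are controlled by \eqref{pair2}.
\end{proof}

%-------------------------------------------------------------------------
\section{Geometric Setup on the Backward Cone}\label{Cone_sect}

We now begin the proof of Proposition \ref{Y_prop}. For bounded $T$ it follows from \eqref{kirch} and \eqref{N_bnd}, so let $T$ be large. Fix a point $(t_0,x_0)$ with $T/2\leqslant t_0\leqslant t_*$, and set:
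\begin{equation*}
 \rho \ = \ |x-x_0|\ ,\qquad n \ = \ \frac{x_0-x}{\rho}\ ,\qquad \tn \ = \ \nabla+n\,\partial_t\ ,\qquad \lambda \ = \ T^{-\frac1{60}}\ .
\end{equation*}
Note that $\tn=\nabla^\varphi$ for $\varphi=t+\rho-t_0$. We write $[v](x)=v(t_0-\rho,x)$ for the restriction of $v$ to the backward cone, so that:
\begin{equation*}
 \nabla[v] \ = \ [\tn v]\ .
\end{equation*}
On the cone we regard $t=t_0-\rho$, $q$, and $z$ as functions of $x$.

\subsection{Localization}
If $t_0\geqslant4T$, we put $R=T$ and $b=t_0\tilde\chi(t)/\rho$. In this case we let $\Gamma$ be the set of $x$ for which $T/2\leqslant t\leqslant2T$ and $|x|\leqslant t$.

If $t_0<4T$, we insert in \eqref{kirch} the partition of unity $\sum_R\chi(\rho/R)$. By \eqref{N_bnd}, the terms with $R^2<\lambda^{1/2}T$ contribute in total:
\begin{equation}
 O\big(\cE^2\lambda^\frac12t_0^{-1}\big)\ . \label{tip}
\end{equation}
For each of the $O(\log T)$ remaining values of $R$ we put $b=R\tilde\chi(t)\chi(\rho/R)/\rho$, and add the condition $R/2\leqslant\rho\leqslant2R$ to the definition of $\Gamma$.

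In both cases the localized kernel in \eqref{kirch} is $b$ times a constant of size $T/(t_0R)$. On $\Gamma$ the variable $\rho$ ranges over an interval of length $O(R)$, and:
\begin{equation}
 \lambda^\frac14T^\frac12 \ \leqslant \ R \ \lesssim \ T\ ,\qquad \rho \ \approx \ \frac{Rt_0}T \ \gtrsim \ R\ ,\qquad
 |\nabla^jb| \ \lesssim \ R^{-j}\quad(j\leqslant2)\ . \label{R_range}
\end{equation}

\subsection{Some Volume Estimates}
The angle between the forward and backward cones is measured by the vector:
\begin{equation}
 \theta \ = \ n-z \ = \ \frac{t_0n-x_0}{t}\ . \label{theta}
\end{equation}
On $\Gamma$ we have $|\theta|\leqslant2$, and $|\nabla^jn|+|\nabla^j\theta|\lesssim R^{-j}$ for $j=1,2$. Also:
\begin{equation}
 \tn v-\bn v \ = \ \theta\,v_t\ ,\qquad\hbox{and hence}\qquad |\theta||\partial v| \ \lesssim \ |\tn v|+|\bn v|\ . \label{transv}
\end{equation}

\begin{lem}[Volumes]\label{vol_lem}
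Let $\sigma>0$, $d\geqslant1$, and $0<\mu\leqslant\frac18$, and let $e$ be a unit vector with $e\cdot x_0=0$. Then:
\begin{align}
 \big|\Gamma\cap\{|\theta|\leqslant\sigma\}\big| \ &\lesssim \ R^3\sigma^2\ , \label{vol1}\\
 \big|\Gamma\cap\{q\leqslant d\}\big| \ &\lessapprox \ R^2d\ , \label{vol2}\\
 \big|\Gamma\cap\{q\leqslant d,\ |\theta|\geqslant\sigma,\ |e\cdot\theta|\leqslant\mu\}\big| \ &\lesssim \ R^2d\,\mu\,\sigma^{-2}\ . \label{vol3}
\end{align}
\end{lem}

\begin{proof}
We use polar coordinates $x=x_0-\rho n$, in which $dx\approx(Rt_0/T)^2d\rho\,dn$. By \eqref{theta}, the condition $|\theta|\leqslant\sigma$ confines $n$ to a ball of radius $2\sigma T/t_0$, and hence to a set of area $O((\sigma T/t_0)^2)$. This proves \eqref{vol1}.

For fixed $n$, the function:
\begin{equation*}
 t^2-|x|^2 \ = \ t_0^2-|x_0|^2-2\rho\,(t_0-x_0\cdot n)
\end{equation*}
is affine in $\rho$. At points of $\Gamma$ we have $t_0-x_0\cdot n=t(1-z\cdot n)\geqslant\frac12t|\theta|^2$. Moreover $0\leqslant t^2-|x|^2\leqslant4Td$ on $\Gamma\cap\{q\leqslant d\}$. Consequently each ray meets $\Gamma\cap\{q\leqslant d,\ |\theta|\geqslant\sigma\}$ in a set of length $O(d\sigma^{-2})$.

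It follows that $\Gamma\cap\{q\leqslant d,\ \sigma\leqslant|\theta|\leqslant2\sigma\}$ has volume $O(R^2d)$. We sum over dyadic $\sigma\geqslant R^{-1}$ and use \eqref{vol1} for the rest. This gives \eqref{vol2}.

In \eqref{vol3}, formula \eqref{theta} shows that $n$ lies in a set of diameter $O(T/t_0)$, and also in the equatorial band $|e\cdot n|\leqslant2\mu T/t_0\leqslant\frac12$. Such a set has area $O(\mu(T/t_0)^2)$. We conclude by the same bound for the length along each ray.
\end{proof}

\subsection{Traces of the Solution}
We write $\lp{v}{}=\lp{[v]}{L^2(\Gamma)}$ and $\lp{v}{E}=\lp{[v]}{L^2(\Gamma\cap E)}$. We also set:
\begin{equation}
 \cE_1 \ = \ \cE T^{2\delta}\ ,\qquad h \ = \ R^\frac14T^{-\frac12}\ ,\qquad\hbox{so that}\qquad
 \frac RT \ = \ R^\frac12h^2\ ,\qquad h^\frac13 \ \lesssim \ \lambda^5\ . \label{h_def}
\end{equation}

\begin{lem}[Traces of the pieces]\label{trace_lem}
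Let $v=\partial^\beta u_S$ with $|\beta|\leqslant6$ and $S\leqslant4T$, and let $d\geqslant1$. Then:
\begin{align}
 \lp{\tn v}{} \ &\lesssim \ \cE_1S^{-\frac12}\ ,
 &\lp{\bn v}{\{q\leqslant d\}} \ &\lesssim \ \cE_1d^\frac12S^{-\frac12}\ , \label{tr1}\\
 \lp{\partial v}{} \ &\lesssim \ \cE_1R^\frac12S^{-\frac12}\ ,
 &\lp{Dv}{} \ &\lesssim \ \cE_1h^2S^\frac12\ , \label{tr2}\\
 \lp{v}{}+\lp{\partial v}{} \ &\lessapprox \ \cE_1R^\frac12h^2S^\frac12\ ,
 &\lp{\partial v}{} \ &\lessapprox \ \cE_1R^\frac12h^\frac43\ . \label{tr3}
\end{align}
\end{lem}

\begin{proof}
By \eqref{pieces}, the $X$ norms of $v$ and $\partial v$ are $O(\cE_1S^{-1/2})$, and $|v|+|\partial v|\lesssim\cE/T$ on $\Omega_T$.

\step{1}{Traces in time}
For \eqref{tr1} we use $|f(t,x)|^2\lesssim\int_{t-1}^t(|f|^2+|f_t|^2)(s,x)\,ds$. Since $\partial_t$ commutes with $\tn$, the first bound follows from the definition of $X$. The second follows from \eqref{shell} and the identity $\partial_t\bn v=\bn v_t-t^{-1}zv_t$.

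\step{2}{Traces on spheres}
The bound $\int_{|x-x_0|=\rho}|f|^2\lesssim\lp{f}{H^1(\R^3)}^2$ holds uniformly in $\rho$. Integrating in $\rho$ gives:
\begin{equation*}
 \lp{f}{} \ \lesssim \ R^\frac12\sup_{t\approx T}\lp{f(t)}{H^1}\ .
\end{equation*}
The choice $f=\partial v$ proves the first bound in \eqref{tr2}. Since $q\leqslant4S$ on the support of $v$ and $h^2=R^{1/2}/T$, this also controls the part $\frac qt|\partial v|$ of $|Dv|$. For $f=\bn v$ we use \eqref{boost} and $|\nabla\bn v|\lesssim|\bn\nabla v|+t^{-1}|v_t|$.

\step{3}{Transversality}
The first bound in \eqref{tr3} follows from the pointwise bound, \eqref{huygens}, and \eqref{vol2}. It implies the second when $S\leqslant h^{-4/3}$. When $S\geqslant h^{-8/3}$, the second follows from \eqref{tr2}.

In the remaining range, \eqref{transv}, \eqref{tr1}, and \eqref{tr2} give $\lp{\,|\theta|\,\partial v}{}\lesssim\cE_1h^{2/3}$. We use this where $|\theta|\geqslant\sigma$, and use the pointwise bound with \eqref{vol1} elsewhere. Since $R^{3/2}/T=Rh^2$, we obtain:
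\begin{equation*}
 \lp{\partial v}{} \ \lesssim \ \cE_1\big(\sigma^{-1}h^\frac23+Rh^2\sigma\big)\ .
\end{equation*}
Now take $\sigma=R^{-1/2}h^{-2/3}$.
\end{proof}

By \eqref{tr1} and \eqref{tr2}, every piece varies slowly along one of the two cones:
\begin{equation}
 \lp{Dv}{} \ \lesssim \ \cE_1h\quad\hbox{if}\ \ S\leqslant h^{-2}\ ,\qquad\qquad
 \lp{\tn v}{} \ \lesssim \ \cE_1h\quad\hbox{if}\ \ S>h^{-2}\ . \label{dichotomy}
\end{equation}

\begin{lem}[Traces of the full solution]\label{full_lem}
For $d\geqslant1$ one has:
\begin{align}
 \lp{\partial U}{} \ &\lessapprox \ \cE_1R^\frac12h^\frac43\ ,
 &\lp{\partial U}{\{q\leqslant d\}} \ &\lessapprox \ \cE_1\frac RT\,d^\frac12\ , \label{full1}\\
 \lp{\tn U}{\{q\geqslant d\}} \ &\lessapprox \ \cE_1d^{-\frac12}\ ,
 &\lp{\bn U}{\{q\leqslant d\}} \ &\lessapprox \ \cE_1h\,d^\frac14\ . \label{full2}
\end{align}
\end{lem}

\begin{proof}
The first bound is the sum over $S$ of the second bound in \eqref{tr3}. The second follows from $|\partial U|\lesssim\cE/T$ and \eqref{vol2}. The third follows from \eqref{tr1}, because by \eqref{huygens} only $S\geqslant d/4$ contribute. For the fourth, take the geometric mean of the right hand estimates in \eqref{tr1} and \eqref{tr2}, and sum over $S$.
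\end{proof}

%-------------------------------------------------------------------------
\section{The Pointwise Estimate}\label{Point_sect}

This section is devoted to the following bound.

\begin{prop}[Localized Kirchhoff Integrals]\label{loc_prop}
Let $\tilde\chi H$ be any of the terms in Lemma \ref{source_lem}. Then:
\begin{equation}
 \Big|\int b\,[H]\,dx\Big| \ \lessapprox \ \cE_1^2\,\frac RT\,\lambda^\frac18\ . \label{goal}
\end{equation}
\end{prop}

\begin{proof}[Proof that Proposition \ref{loc_prop} implies Proposition \ref{Y_prop}]
Multiply \eqref{goal} by $T/(t_0R)$, sum over $R$, and add \eqref{tip}. This gives:
\begin{equation*}
 t_0|\partial^\gamma u_T(t_0,x_0)| \ \lessapprox \ \cE^2T^{4\delta-\frac1{480}}\ .
\end{equation*}
Since $8\delta<\frac1{480}$, the proposition follows.
\end{proof}

For terms of type (III), Lemma \ref{high_lem} and \eqref{full1} bound the integral by $T^{-1}\lp{\partial U}{}^2\lessapprox\cE_1^2(R/T)h^{8/3}$, which suffices. The other two types are bilinear, and we omit the common factor $\cE_1^2$ from their bounds. All integrands below are smooth and supported in $\Gamma$, so integration by parts produces no boundary terms.

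\subsection{The Null Forms}

\begin{proof}[Proof of \eqref{goal} for terms of type (I)]
Expand both factors into pieces. Since $\cQ(v,w)=\pm\cQ(w,v)$, we may assume that $v$ and $w$ are derivatives of $u_S$ and $u_{S'}$ with $S\leqslant S'\leqslant4T$. By \eqref{h_def} it is enough to bound each of the $O(\log^2T)$ resulting integrals by $(R/T)h^{1/6}=R^{1/2}h^{13/6}$, up to logarithms.

\case{1}{Two early pieces, $S'\leqslant h^{-2}$}
By \eqref{null_fwd}, \eqref{dichotomy}, and \eqref{tr3}, the integral is $\lessapprox h\cdot R^{1/2}h^{4/3}$.

\case{2}{Two late pieces, $S\geqslant h^{-5/3}$}
Formula \eqref{null_exp} with $\nu=n$ gives $|\cQ(v,w)|\lesssim|\tn v||\partial w|+|\partial v||\tn w|$. By \eqref{tr1} and \eqref{tr3}, the integral is $\lessapprox h^{5/6}\cdot R^{1/2}h^{4/3}$.

\case{3}{$S<h^{-5/3}$ and $S'>h^{-2}$}
Again we use \eqref{null_exp} with $\nu=n$. The error term contributes $\lp{\partial v}{}\lp{\tn w}{}\lessapprox R^{1/2}h^{7/3}$. In the main term we move the tangential derivative onto the later piece:
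\begin{equation*}
 \int bA(n)\cdot\nabla[v]\,[w_t]\,dx \ = \ -\int[v]\Big(bA(n)\cdot[\tn w_t]+\operatorname{div}\big(bA(n)\big)[w_t]\Big)dx\ .
\end{equation*}
By \eqref{tr3} and \eqref{dichotomy}, this is bounded by:
\begin{equation*}
 \lp{v}{}\big(\lp{\tn w_t}{}+R^{-1}\lp{\partial w}{}\big) \ \lessapprox \ R^\frac12h^{2-\frac56}\big(h+R^{-\frac12}h^\frac43\big)
 \ \lesssim \ R^\frac12h^\frac{13}6\ . \qedhere
\end{equation*}
\end{proof}

\subsection{The Oscillating Terms}

\begin{proof}[Proof of \eqref{goal} for terms of type (II)]
Let $V$ and $W$ be components of derivatives of $u$ of orders between one and three. Then $V,W$ and their first derivatives are entries of both $U$ and $\partial U$. After expanding the coefficient $a$, it suffices to show that uniformly in $k\neq0$:
\begin{equation}
 |I| \ \lessapprox \ (1+|k|^{-2})\,\frac RT\,\lambda^\frac18\ ,\qquad\hbox{where}\quad I \ = \ \int e^{ik\cdot x}\,b\,[VW]\,dx\ . \label{osc_goal}
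\end{equation}

\step{1}{Decomposition}
Choose a unit vector $e$ orthogonal to both $k$ and $x_0$. Choose a smooth $\zeta:\R\to[0,1]$ which equals one on $[-1,1]$ and is supported in $[-2,2]$. Set:
\begin{equation*}
 d \ = \ \frac T{\lambda R}\ ,\qquad \mu \ = \ \lambda^4\ ,\qquad \Xi \ = \ \zeta(q/d)\big(1-\zeta(|\theta|/\lambda)\big)\ .
\end{equation*}
We write $I=I_1+I_2+I_3$, where $I_j$ is obtained by replacing $b$ with $b_j$, and:
\begin{equation*}
 b_1 \ = \ b\,(1-\Xi)\ ,\qquad b_2 \ = \ b\,\Xi\,\zeta(e\cdot\theta/\mu)\ ,\qquad b_3 \ = \ b\,\Xi\,\big(1-\zeta(e\cdot\theta/\mu)\big)\ .
\end{equation*}
By \eqref{R_range} we have $\lambda^{-1}\lesssim d\leqslant\lambda^{-5/4}T^{1/2}$. So $|x|\approx T$ on $\Gamma\cap\{q\leqslant2d\}$. In particular the cutoffs are smooth, and on this set:
\begin{equation}
 \nabla q \ = \ n-\frac x{|x|} \ = \ \theta+O(d/T)\ ,\qquad |\nabla^2q| \ \lesssim \ R^{-1}\ . \label{grad_q}
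\end{equation}
We also record two consequences of \eqref{h_def} and \eqref{full1}:
\begin{equation}
 h\lp{\partial U}{} \ \lessapprox \ \frac RT\,\lambda^5\ ,\qquad\quad R^{-1}\lp{\partial U}{}^2 \ \lessapprox \ h^\frac83 \ \lesssim \ \frac RT\,\lambda^{10}\ . \label{easy}
\end{equation}

\step{2}{The nearly stationary part $I_2$}
We use $|VW|\lesssim T^{-2}$ and the volume bound \eqref{vol3}:
\begin{equation*}
 |I_2| \ \lesssim \ T^{-2}R^2d\,\mu\,\lambda^{-2} \ = \ \frac RT\,\lambda\ .
\end{equation*}

\step{3}{The transversal part $I_3$}
On the support of $b_3$ we have $|e\cdot\theta|\geqslant\mu$, and there we define the vector field:
\begin{equation*}
 K \ = \ k-\frac{k\cdot\theta}{e\cdot\theta}\,e\ .
\end{equation*}
It satisfies:
\begin{equation*}
 K\cdot k=|k|^2\ ,\qquad K\cdot\theta=0\ ,\qquad |K|\lesssim|k|\mu^{-1}\ ,\qquad |\nabla K|\lesssim|k|\mu^{-2}R^{-1}\ .
\end{equation*}
By \eqref{grad_q} we have $|K\cdot\nabla\zeta(q/d)|\lesssim|K|/T$. The other factors of $b_3$ have gradients of size $O((\mu R)^{-1})$. Hence $|\operatorname{div}(b_3K)|\lesssim|k|\mu^{-2}R^{-1}$.

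Since $K\cdot\theta=0$, identity \eqref{transv} gives for any function $v$:
\begin{equation*}
 K\cdot\nabla[v] \ = \ K\cdot[\tn v] \ = \ K\cdot[\bn v]\ .
\end{equation*}
So one of the two bounds in \eqref{dichotomy} applies to each piece of $V$. It follows that the $L^2$ norm of $K\cdot\nabla[V]$ on the support of $b_3$ is $\lessapprox|k|\mu^{-1}h$, and the same holds for $W$. We write $e^{ik\cdot x}=(i|k|^2)^{-1}K\cdot\nabla e^{ik\cdot x}$ and integrate by parts. By \eqref{easy}:
\begin{equation*}
 |I_3| \ \lessapprox \ |k|^{-1}\big(\mu^{-1}h\lp{\partial U}{}+\mu^{-2}R^{-1}\lp{\partial U}{}^2\big) \ \lessapprox \ |k|^{-1}\frac RT\,\lambda\ .
\end{equation*}

\step{4}{The part $I_1$}
Two integrations by parts give:
\begin{equation*}
 |I_1| \ \leqslant \ |k|^{-2}\int\big|\Delta(b_1[VW])\big|\,dx\ .
\end{equation*}

\step{4a}{Derivatives on the amplitude}
Let $E=\{d\leqslant q\leqslant2d\}$. By \eqref{R_range} and \eqref{grad_q}:
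\begin{equation*}
 |\nabla^jb_1| \ \lesssim \ d^{-j}\mathbf 1_E+(\lambda R)^{-1}\ ,\qquad j=1,2\ .
\end{equation*}
Also $|\nabla[VW]|\lesssim|\partial U||\tn U|\lesssim|\partial U|^2$. By Lemma \ref{full_lem} and \eqref{easy}, the terms in which $b_1$ is differentiated therefore contribute at most:
\begin{equation*}
 d^{-1}\lp{\partial U}{E}\lp{\tn U}{E}+d^{-2}\lp{\partial U}{E}^2+(\lambda R)^{-1}\lp{\partial U}{}^2
 \ \lessapprox \ \frac RT\big(d^{-1}+\lambda^9\big) \ \lesssim \ \frac RT\,\lambda\ .
\end{equation*}

\step{4b}{Derivatives on the solution}
Introduce the operator:
\begin{equation*}
 \mathcal LV \ = \ \Delta V+(n+z)\cdot\nabla V_t+(n\cdot z)V_{tt}
 \ = \ \tn_i\partial_iV+z\cdot\tn V_t \ = \ \bn_i\partial_iV+n\cdot\bn V_t\ .
\end{equation*}
The last two expressions show that \eqref{dichotomy} applies to each piece of $V$. Hence $\lp{\mathcal LV}{}\lessapprox h$. A direct computation using $n=z+\theta$ gives:
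\begin{equation*}
 \Delta[V] \ = \ [\mathcal LV]+\theta\cdot[\tn V_t]+(\operatorname{div}n)[V_t]\ .
\end{equation*}
The same holds for $W$. Therefore:
\begin{equation*}
 \int|b_1|\,\big|\Delta[VW]\big|\,dx \ \lessapprox \ h\lp{\partial U}{}+R^{-1}\lp{\partial U}{}^2+J\ ,\qquad
 J \ = \ \int_{\Gamma\cap\{\Xi\neq1\}}\big(|\tn U|^2+|\theta||\partial U||\tn U|\big)\,dx\ .
\end{equation*}
The first two terms are acceptable by \eqref{easy}. To estimate $J$ we put $\kappa=R^2/T$, so that $\kappa\geqslant\lambda^{1/2}$ by \eqref{R_range}. The set $\{\Xi\neq1\}$ is covered by the following two regions.

\case{1}{The region $q\geqslant d$}
By \eqref{transv} the integrand is $\lesssim|\tn U|(|\tn U|+|\bn U|)$. We split the region into shells $2^jd\leqslant q\leqslant2^{j+1}d$ and apply \eqref{full2} on each. The total is:
\begin{equation*}
 \lessapprox \ d^{-1}+h\,d^{-\frac14} \ = \ \frac RT\Big(\lambda+(\lambda/\kappa)^\frac14\Big) \ \lesssim \ \frac RT\,\lambda^\frac18\ .
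\end{equation*}

\case{2}{The region $E'=\{q\leqslant d,\ |\theta|\leqslant2\lambda\}$}
By \eqref{transv} the integrand is $\lesssim|\bn U|^2+\lambda^2|\partial U|^2$. By \eqref{full1}, the second term contributes $\lessapprox\lambda^2(R/T)^2d=(R/T)\lambda$. For the first term we have two bounds. One comes from \eqref{full2}, and the other from $|\bn U|\lesssim T^{-1}$ and \eqref{vol1}:
\begin{equation*}
 \lp{\bn U}{E'}^2 \ \lessapprox \ h^2d^\frac12 \ = \ \frac RT\,(\lambda\kappa)^{-\frac12}\ ,\qquad\quad
 \lp{\bn U}{E'}^2 \ \lesssim \ T^{-2}R^3\lambda^2 \ = \ \frac RT\,\lambda^2\kappa\ .
\end{equation*}
Their geometric mean with weights $\frac23$ and $\frac13$ is $(R/T)\lambda^{1/3}$.

Thus $J\lessapprox(R/T)\lambda^{1/8}$. Together with Steps 2, 3, and 4a this proves \eqref{osc_goal}.
\end{proof}

This completes the proof of Proposition \ref{loc_prop}, and with it the proof of Theorem \ref{main_thm}.

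%-------------------------------------------------------------------------
\section{The Converse}\label{Conv_sect}

We return to the original variables, with data at $t=0$, and write $x=r\omega$ with $|\omega|=1$. We need the following standard facts about radiation fields (see \cite[Chapter IV]{L-P} and \cite[Section 6.2]{H}). If $w$ is a free wave with data in $C_0^\infty(\R^3;\R^m)$, then $|w_t|\lesssim(1+t)^{-1}$. Moreover there is a smooth function $\Psi$ such that, for bounded $r-t$ and large $t$:
\begin{equation*}
 w_t \ = \ r^{-1}\Psi(r-t,\omega)+O(t^{-2})\ .
\end{equation*}
The functions $\Psi$ which arise in this way are dense in $L^2(\R\times\mathbb S^2;\R^m)$.

\begin{proof}[Proof of Theorem \ref{converse_thm}]
Fix such a wave $w$, and let $\Phi\in C_0^\infty((-L,L);\R^m)$. Constants in this proof may depend on $w$ and $\Phi$. The function:
\begin{equation*}
 v \ = \ r^{-1}\big(\Phi(r-t)-\Phi(-r-t)\big)
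\end{equation*}
is a smooth free wave with data supported in $|x|\leqslant L$. For small $\ep$, let $u$ be the solution of \eqref{NW} with the same data as $\ep v$.

\step{1}{Comparison with the free wave}
Estimate \eqref{main_est} at $t=0$ and conservation of the free energy give $\lp{\partial(u^+-\ep v)(t)}{H^1}\lesssim\ep^2$. Using \eqref{main_est} again, we get $\lp{\partial(u-\ep v)(t)}{H^1}\lesssim\ep^2$ for all $t\geqslant0$. Since $\lp{\cN(t)}{L^2}\lesssim\ep^2$, the equation gives $\lp{\partial_t^2(u-\ep v)(t)}{L^2}\lesssim\ep^2$ as well. Hence $\lp{\cN-\ep^2\cN_2(v)}{L^1_x}\lesssim\ep^3$, and for $t\geqslant1$:
\begin{equation}
 \frac d{dt}\int\big(u_t\cdot w_t+\nabla u\cdot\nabla w\big)\,dx \ = \ \int\cN\cdot w_t\,dx
 \ = \ \ep^2\int\cN_2(v)\cdot w_t\,dx+O(\ep^3t^{-1})\ . \label{pairing}
\end{equation}

\step{2}{Averaging}
Let $\xi=(-1,\omega)$. For large $t$ the wave $v$ is supported in $|r-t|\leqslant L$, and $\partial^\beta v=r^{-1}\xi^\beta\Phi^{(|\beta|)}(r-t)+O(t^{-2})$. For $k\neq0$, the integral of $e^{irk\cdot\omega}$ against a smooth function on $\mathbb S^2$ tends to zero as $r\to\infty$. Since $\sum|a_k|<\infty$, dominated convergence shows that only the means of the coefficients survive:
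\begin{equation*}
 \lim_{t\to\infty}\ t\int\cN_2(v)\cdot w_t\,dx \ = \ \int_\R\int_{\mathbb S^2}\Theta\cdot\Psi\,d\omega\,ds \ =: \ c_0\ ,
\end{equation*}
where:
\begin{equation*}
 \Theta^I(s,\omega) \ = \ \bar g^{I\alpha\beta\gamma}_{JK}\xi_\alpha\xi_\beta\xi_\gamma\,(\Phi^J)''(s)\,(\Phi^K)'(s)
 +\bar f^{I\alpha\beta}_{JK}\xi_\alpha\xi_\beta\,(\Phi^J)'(s)\,(\Phi^K)'(s)\ .
\end{equation*}

\step{3}{Conclusion}
Suppose $c_0\neq0$ and take $\ep$ small compared with $|c_0|$. Then \eqref{pairing} forces the pairing of $u$ and $w$ to grow like $\log t$. This is impossible, because both have bounded energy. So $c_0=0$ for every $w$, and by density $\Theta\equiv0$.

The vectors $\Phi'(0)$ and $\Phi''(0)$ are arbitrary, and $\bar f^{I\alpha\beta}_{JK}\xi_\alpha\xi_\beta$ is symmetric in $J,K$. Hence both expressions in \eqref{ANC} vanish at $\xi=(-1,\omega)$ for every $\omega$. Every null vector is a multiple of such a $\xi$, so \eqref{ANC} holds.
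\end{proof}

%-------------------------------------------------------------------------
\begin{thebibliography}{HKSW}

\bibitem[Al]{Al} S. Alinhac,
\emph{The null condition for quasilinear wave equations in two space dimensions I.}
Invent. Math. \textbf{145} (2001), 597--618.

\bibitem[An]{An} J. Anderson,
\emph{Global stability for a nonlinear system of anisotropic wave equations.}
arXiv:2104.11001.

\bibitem[A-Z]{A-Z} J. Anderson and S. Zbarsky,
\emph{Global stability for nonlinear wave equations satisfying a generalized null condition.}
arXiv:2212.01184.

\bibitem[C]{C} D. Christodoulou,
\emph{Global solutions of nonlinear hyperbolic equations for small initial data.}
Comm. Pure Appl. Math. \textbf{39} (1986), 267--282.

\bibitem[G]{G} R. Glassey,
\emph{On the asymptotic behavior of nonlinear wave equations.}
Trans. Amer. Math. Soc. \textbf{182} (1973), 187--200.

\bibitem[HKSW]{HKSW} G. Holzegel, S. Klainerman, J. Speck, and W. Wong,
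\emph{Shock formation in small-data solutions to 3D quasilinear wave equations: an overview.}
arXiv:1407.6276.

\bibitem[H]{H} L. H\"ormander,
\emph{Lectures on Nonlinear Hyperbolic Differential Equations.}
Springer, 1997.

\bibitem[J]{J} F. John,
\emph{Blow-up for quasi-linear wave equations in three space dimensions.}
Comm. Pure Appl. Math. \textbf{34} (1981), 29--51.

\bibitem[J-K]{J-K} F. John and S. Klainerman,
\emph{Almost global existence to nonlinear wave equations in three space dimensions.}
Comm. Pure Appl. Math. \textbf{37} (1984), 443--455.

\bibitem[K-L]{K-L} D. Ketcheson and R. LeVeque,
\emph{Shock dynamics in layered periodic media.}
arXiv:1105.2892.

\bibitem[K]{K} S. Klainerman,
\emph{The null condition and global existence to nonlinear wave equations.}
Lectures in Appl. Math. \textbf{23}, Amer. Math. Soc. (1986), 293--326.

\bibitem[L-P]{L-P} P. Lax and R. Phillips,
\emph{Scattering Theory.}
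Academic Press, 1967.

\bibitem[L-R]{L-R} H. Lindblad and I. Rodnianski,
\emph{The weak null condition for Einstein's equations.}
C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 901--906.

\bibitem[Sh]{Sh} J. Shatah,
\emph{Normal forms and quadratic nonlinear Klein-Gordon equations.}
Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem[S-W]{S-W} G. Simpson and M. Weinstein,
\emph{Coherent structures and carrier shocks in the nonlinear periodic Maxwell equations.}
arXiv:1009.3675.

\bibitem[W-Y]{W-Y} C. Wang and X. Yu,
\emph{Global existence of null-form wave equations on small asymptotically Euclidean manifolds.}
arXiv:1207.5218.

\bibitem[Y]{Y} S. Yang,
\emph{On the quasilinear wave equations in time dependent inhomogeneous media.}
arXiv:1312.7264.

\end{thebibliography}
\end{document}
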